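\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{Res}{Theorem}
\newtheorem{Lemme}{Lemma}[section]
\newtheorem{Prop}[Lemme]{Proposition}
\newtheorem{Cor}[Lemme]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemme]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\title{The Isoperimetric Profile for Small Volumes\\ by Direct Comparison with Pseudo-Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
Consider a complete Riemannian manifold $(M,g)$ of dimension $n\geq2$. The \textbf{isoperimetric problem} asks for a set of given volume whose boundary has least area. If $M$ is not compact there may be no such set. Nardulli \cite{Nar14} proved that, for bounded geometry and small volumes, the problem reduces to minimizing one function on $M$, the area of the pseudo-bubble centered at a given point. The compact case is treated in \cite{Nar09}; see also \cite{MJ}.

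The proof in \cite{Nar14} has two hard parts. The first produces a minimizer in a limit manifold, by cutting along grids, diagonal extraction, volume-fixing deformations and an estimate on the variation of the profile. The second shows that this minimizer is a $C^{2,\alpha}$ graph, by the regularity theorem of \cite{NarReg} for varying metrics. The first part has since been generalized \cite{NarGen,NO,AFPo,ANP}, but a proof along those lines still needs regularity theory to recognize the minimizer as a pseudo-bubble.

We give a proof that needs neither part. Using the divergence theorem, we show that \emph{every} set of small volume has more perimeter than some pseudo-bubble of the same volume, unless it is one. No existence or regularity theorem for minimizers is used, and no quantitative isoperimetric inequality. The tools are the textbook facts listed in section~\ref{facts}, the implicit function theorem and Brouwer's theorem. Limit manifolds serve only to turn an infimum into a minimum at the very end.

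We write $|E|$ for the volume of a set and $P(E)$ for its perimeter, and we identify sets that differ by a null set. The Euclidean metric is $\delta$, and $B_L\subset\R^n$ is the ball of radius $L$ about the origin. We put $\omega_n=|B_1|$, $c_n=n\omega_n^{1/n}$ and $n'=\frac n{n-1}$, and fix $\gamma\in(0,1)$.

\begin{Def}[\cite{Nar09}]
Let $u>0$ be a $C^{2,\gamma}$ function on the unit sphere $\Sp$ of $T_pM$, and let $H(u)$ be the mean curvature of the graph $\{\exp_p(u(\theta)\theta)\}$, viewed as a function of $\theta$. An embedded graph is a \textbf{pseudo-bubble} if
$H(u)=\lambda+\ip a\theta$ for some $\lambda\in\R$ and $a\in T_pM$.
\end{Def}

Our convention is that the Euclidean unit sphere has $H=n-1$. The \textbf{center of mass} of a hypersurface $\Sigma$ is the minimum point of $x\mapsto\int_\Sigma d(x,\cdot)^2$. If $\Sigma$ lies in a small ball about $p$, this center is $p$ exactly when $\int_\Sigma\exp_p^{-1}=0$ \cite{Kar}.

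For small $v$ there is exactly one nearly round pseudo-bubble about $p$ with center of mass $p$ and enclosed volume $v$. This is proved in \cite{Nar09}, and again in lemma~\ref{pb} with the uniformity we need. We denote its graph function by $\beta(p,v)$, the region it bounds by $\Omega_{p,v}$, and its area by $f_M(p,v)$.

\subsection{Main Results}
\begin{Def}[\cite{Pet}]
Let $Q,r>0$, $m\geq4$ and $0<\alpha\leq1$. The class $\cM=\cM^{m,\alpha}(n,Q,r)$ consists of the complete $n$-manifolds having charts $\psi_s:B_r\to U_s$ such that
\begin{enumerate}[(i)]
\item each ball of radius $e^{-Q}r/10$ lies in some $U_s$;
\item $|D\psi_s|\leq e^Q$ and $|D\psi_s^{-1}|\leq e^Q$;
\item the metric coefficients obey the H\"older bounds $r^{|k|+\alpha}\|D^kg\|_\alpha\leq Q$ for $|k|\leq m$.
\end{enumerate}
We write $(M,p_j)\to(M_\infty,p_\infty)$ if there are embeddings $F_j$ into $M$ of domains exhausting $M_\infty\in\cM$, with $F_j(p_\infty)=p_j$ and $F_j^*g\to g_\infty$ locally in $C^{m,\alpha'}$ for all $\alpha'<\alpha$.
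\end{Def}

\begin{Def}
The \textbf{isoperimetric profile} $I_M(v)$ is the infimum of $P(D)$ over smooth relatively compact open sets $D$ of volume $v$. A \textbf{solution} at volume $v$ is a set of finite perimeter $E$ with $|E|=v$ and $P(E)=I_M(v)$.
\end{Def}

\begin{Res}[{\cite[Theorem 1]{Nar14}}]\label{main}
There is $v^*=v^*(n,r,Q,m,\alpha)>0$ such that the following hold for $M\in\cM$ and $0<v<v^*$.
\begin{enumerate}[(I)]
\item A solution at volume $v$ exists if and only if $f_M(\cdot,v)$ has a minimum point.
\item $I_M(v)=\min\{f_{M_\infty}(p_\infty,v):(M,p_j)\to(M_\infty,p_\infty)\text{ for some }(p_j)\}$.
\item The solutions at volume $v$ are exactly the regions $\Omega_{p,v}$ with $p$ a minimum point of $f_M(\cdot,v)$. Isometries of $M$ preserve $f_M$ and commute with $\beta$.
\end{enumerate}
\end{Res}

We deduce it from a single inequality.

\begin{Res}\label{comp}
There are $v^*,c>0$, depending only on $n,r,Q,m,\alpha$, with the following property. If $M\in\cM$ and $E\subset M$ has finite perimeter and volume $v\in(0,v^*)$, then for some $p\in M$
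\begin{equation}\label{eq:comp}
P(E)\geq f_M(p,v)+c\,v^{-\frac{n+1}n}\,|E\sd\Omega_{p,v}|^2 .
\end{equation}
\end{Res}

The expansion of the profile obtained in \cite{Nar14} follows as well. Here $Sc$ is the scalar curvature.

\begin{Cor}\label{exp}
For $M\in\cM$ and $S=\sup_MSc$, as $v\to0$,
\[
I_M(v)=c_nv^{\frac{n-1}n}\Big(1-\frac S{2n(n+2)}\Big(\frac v{\omega_n}\Big)^{2/n}+o(v^{2/n})\Big).
\]
\end{Cor}

\subsection{Plan of the article}
\begin{enumerate}
\item Section~\ref{s2} shows that a set of small volume and almost Euclidean perimeter is close in measure to a ball.
\item Section~\ref{s3} compares such a set with a well chosen pseudo-bubble and proves theorems~\ref{main} and~\ref{comp}. The main step is proposition~\ref{local}.
\item Section~\ref{s4} proves corollary~\ref{exp}.
\end{enumerate}

\subsection{Acknowledgements}
The closest work in method is that of Hensel and Laux \cite{HL}, who prove the quantitative isoperimetric inequality in $\R^n$ without regularity theory. In proposition~\ref{local}, the excess $T$, the identity of step~2 and the height function of step~3 are Riemannian versions of theirs. They trace the height function to work of Fischer and Hensel, and a related identity appears in \cite{FJ}. The use of the spectral gap of the sphere is due to Fuglede \cite{Fug}. Figalli and Zhang \cite{FZ} also extend Fuglede's estimate to sets of finite perimeter, and they fix the center by Brouwer's theorem, as we do in lemma~\ref{center}. Comparison with a Lyapunov--Schmidt family is used for smooth graphs in \cite{CES}. Section~\ref{s2} combines Aubin's localization \cite{Aub} with the concentration argument of Lions \cite{Lio}, and lemma~\ref{pb} follows \cite{Ye,Nar09}.

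What is added here is the direct comparison of arbitrary sets with pseudo-bubbles, and two devices that keep it short. In step~1, one application of the Sobolev inequality disposes of everything far from the pseudo-bubble, including volume near infinity. In step~4, tilting the calibrating field by the solution of a Poisson equation replaces the graph approximations of \cite{HL}.

\section{Partitions of domains}\label{s2}
\subsection{Introduction}
Given $M\in\cM$ and a small $v>0$, put $\rho=(v/\omega_n)^{1/n}$ and \emph{replace $g$ by $\rho^{-2}g$}, so that the volume $v$ becomes $\omega_n$. We keep this normalization until theorem~\ref{comp} is proved. After an affine change of a chart $\psi_s$, any given point is the origin of a chart in which
\begin{equation}\label{flat}
g(0)=\delta,\qquad \|g-\delta\|_{C^{3,1}}\leq C\rho^{1/2}\quad\text{on }B_{\rho^{-1/2}} .
\end{equation}
We call these charts, and their translates, \textbf{flat charts}. Constants $C$ and $O(\cdot)$ depend only on $n,r,Q,m,\alpha$.

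We shall study a sequence $M_j\in\cM$, rescaled by factors $\rho_j\to0$, and sets $E_j\subset M_j$ of finite perimeter with
\begin{equation}\label{seq}
|E_j|=\omega_n,\qquad \limsup_{j\to\infty}P(E_j)\leq n\omega_n .
\end{equation}
The symbol $o(1)$ means a quantity that tends to $0$ as $j\to\infty$, uniformly in all points involved, and $o(A)$ means $o(1)A$. We usually omit the index $j$.

\begin{Prop}\label{conc}
Along a subsequence, there are flat charts of $M_j$ in which $|E_j\sd B_1|\to0$.
\end{Prop}

\subsection{Euclidean facts}\label{facts}
For (E1)--(E4) see \cite[Chapters 12--15]{Mag} and \cite[Chapter 3]{AFP}. The facts (E2)--(E4) are local, so they apply in charts. Fact (E5) is linear elliptic theory on the round sphere.
\begin{enumerate}[(E1)]
\item For $\psi\in BV(\R^n)$ one has $c_n\|\psi\|_{n'}\leq\int|D\psi|$. If $\psi=\one_F\neq0$, equality holds only when $F$ is a ball.
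\item A sequence of sets with locally bounded perimeters subconverges in $L^1_{loc}$, and the perimeter in an open set is lower semicontinuous.
\item A set $E$ of finite perimeter has a reduced boundary $\partial^*E$, of area $P(E)$, with outer unit normal $\nu$. One has $\int_E\dv V=\int_{\partial^*E}\ip V\nu$ for compactly supported $C^1$ fields $V$.
\item In coordinates $(t,\theta)$, almost every line $\theta=\text{const}$ meets $E$ in a locally finite union of intervals, up to a null set. At each point where it enters $E$, it meets $\partial^*E$ and $\ip{\partial_t}\nu<0$ \cite[Section 3.11]{AFP}.
\item Let $\Pi$ be the orthogonal projection of $L^2(\Sp)$ whose kernel is spanned by $1,\theta_1,\dots,\theta_n$. On its range, $-\Delta\geq2n$. The maps $\Delta+n-1:\Pi C^{2,\gamma}\to\Pi C^{0,\gamma}$ and $\Delta:\Pi W^{2,n}\to\Pi L^n$ are isomorphisms, and $W^{2,n}(\Sp)$ embeds in $C^1$.
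\end{enumerate}

\subsection{A partition of unity}
Fix $L\geq1$ and a maximal $L$-separated set $\{x_k\}\subset M$. Divide the functions $(2-d(x_k,\cdot)/L)_+$ by their sum, which is at least $1$. This gives a partition of unity $\{\chi_k\}$. For large $j$, by \eqref{flat}, the balls $B(x_k,2L)$ lie in flat charts and have bounded overlap, so $\sum_k|d\chi_k|\leq C/L$. Applying (E1) to each $\chi_k\psi$, we get for all $\psi\in BV(M)$
\begin{equation}\label{sob}
c_n\|\psi\|_{n'}\leq c_n\sum_k\|\chi_k\psi\|_{n'}\leq(1+o(1))\int|D\psi|+\frac CL\int|\psi| .
\end{equation}

\subsection{Proof of proposition \ref{conc}}
By H\"older's inequality and \eqref{sob} with $L=1$,
\[
\omega_n=\sum_k\int\chi_k\one_E\leq\sup_k|E\cap B(x_k,2)|^{\frac1n}\sum_k\|\chi_k\one_E\|_{n'}\leq C\sup_k|E\cap B(x_k,2)|^{\frac1n}.
\]
So some ball of radius $2$ contains a definite volume of $E_j$. Take flat charts at the centers of these balls. By (E2), a subsequence of $E_j$ converges in $L^1_{loc}$ to a set $F\subset\R^n$ with $0<|F|\leq\omega_n$.

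Let $0\leq\zeta\leq1$ vanish on $B_L$, equal $1$ on $M\setminus B_{2L}$, and satisfy $|d\zeta|\leq C/L$. Then \eqref{sob} for $\psi=\zeta\one_E$ gives
\[
P(E)\geq P(E;B_L)+c_n|E\setminus B_{2L}|^{1/n'}-C/L-o(1).
\]
Let $j\to\infty$ and then $L\to\infty$. By \eqref{seq}, (E2) and (E1),
\[
c_n\omega_n^{1/n'}\geq P(F)+c_n(\omega_n-|F|)^{1/n'}\geq c_n|F|^{1/n'}+c_n(\omega_n-|F|)^{1/n'}.
\]
Strict concavity of $s^{1/n'}$ forces $|F|=\omega_n$. Then $F$ gives equality in (E1), so it is a unit ball, which we translate to the origin. Since $|E_j|=|F|$, local convergence implies $|E_j\sd B_1|\to0$.\qed

\section{Existence for small volumes}\label{s3}
\subsection{Pseudo-bubbles}
\begin{Lemme}\label{pb}
Let $\rho$ be small, depending only on $n,r,Q,m,\alpha$. For each $p\in M$, a fixed $C^{2,\gamma}$ neighborhood of $1$ contains exactly one function $u$ whose graph is a pseudo-bubble with center of mass $p$ enclosing volume $\omega_n$. Moreover:
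\begin{enumerate}[(a)]
\item As $\rho\to0$, uniformly in $M$ and $p$, we have $u\to1$ in $C^{2,\gamma}$ and, for constants $|t|\leq\frac12$,
\begin{equation}\label{H}
H(u+t)=\lambda+\ip a\theta-(n-1)\frac t{1+t}+o(1)\,t ,
\end{equation}
where $\lambda$ and $a$ are bounded and independent of $t$ and $\theta$.
\item For fixed $\rho$, the function $u$ and the area of its graph are continuous in $p$ and under pointed convergence. The construction commutes with isometries.
\end{enumerate}
\end{Lemme}
\begin{proof}
Identify $T_pM$ with $\R^n$ by an orthonormal frame. On $\overline B_2$ let $h=\exp_p^*g$, and let $R=\sum x_i\partial_i$ be the radial derivative. In a flat chart at $p$ the Christoffel symbols tend to $0$ in $C^{2,1}$ as $\rho\to0$. The maps $\exp_p$ and $R\exp_p$ give the position and velocity of geodesics at time $1$, so both tend to the identity in $C^{2,1}$. Hence $h-\delta$ and $Rh$ tend to $0$ in $C^{1,1}$.

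We treat $h$ as a parameter. It ranges over the metrics on $\overline B_2$ for which $\|h-\delta\|_{C^{1,1}}+\|Rh\|_{C^{1,1}}$ is at most a small fixed constant, and we give this set the topology of uniform convergence. For $\frac14<u<2$ let $D_u=\{s\theta:0\leq s<u(\theta)\}$. The required conditions on $u$ say that
\[
\Phi(h,u):=\Big(\Pi H_h(u),\ |D_u|_h-\omega_n,\ \int_{\partial D_u}x\,dA_h\Big)\in\Pi C^{0,\gamma}\times\R\times\R^n
\]
vanishes. Now $H_h(u)$ is a smooth function of the $2$-jet of $u$ and of the values of $h$ and $\partial h$ at $u(\theta)\theta$. Differentiating in $u$ brings in only $Rh$ and $R\partial h$. These four coefficients are uniformly Lipschitz. By interpolation, their values at $u(\theta)\theta$ therefore depend continuously on $(h,u)$ in $C^{0,\gamma}$. So $H_h(u)$, $\Phi$ and their derivatives in $u$ are continuous in $(h,u)$. The map
\[
D_u\Phi(\delta,1)\varphi=\Big(-(\Delta+n-1)\Pi\varphi,\ \int_{\Sp}\varphi,\ n\int_{\Sp}\varphi\,\theta\Big)
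\]
is an isomorphism by (E5). The implicit function theorem gives, for $h$ near $\delta$, a unique zero $u(h)$ near $1$, continuous in $h$, with $u(\delta)=1$.

As $h\to\delta$, the derivative $\partial_tH_h(u+t)$ tends uniformly to $\partial_tH_\delta(1+t)=-(n-1)(1+t)^{-2}$. Integrating in $t$ proves (a). Next, $h$ is continuous in the point and the frame. It is also continuous under pointed convergence, because $C^2$ convergence of metrics gives $C^1$ convergence of exponential maps. Finally, uniqueness shows that $u$ is independent of the frame and commutes with isometries. This proves (b).
\end{proof}

In the original scale, $\rho u$ is $\beta(p,v)$. We abbreviate $\Omega_{p,v}$ to $\Omega_p$. On a \textbf{collar} of $\partial\Omega_p$ we use the $C^2$ coordinates
\[
(t,\theta)\longmapsto\exp_p\big((u(\theta)+t)\theta\big),\qquad |t|<\tfrac12,\quad\theta\in\Sp .
\]
Since $h\to\delta$ and $u\to1$, in these coordinates
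\begin{equation}\label{collar}
g=dt^2+(1+t)^2g_{\Sp}+o(1),\qquad dV=J\,dt\,d\theta,\qquad J=(1+t)^{n-1}+o(1).
\end{equation}
Extend $t$ to a Lipschitz function on $M$, equal to $\pm\frac12$ off the collar, so that $\Omega_p=\{t<0\}$. Fix a smooth cutoff $\eta=\eta(t)\in[0,1]$, compactly supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Any expression with a factor $\eta$ or $\eta'$ is extended by zero off the collar. Note that $1-\eta$ and $\eta'$ are $O(t^2)$ on all of $M$.

\subsection{Selecting the center}
We choose $p$ so that the term $\ip a\theta$ in \eqref{H} will contribute nothing.

\begin{Lemme}\label{center}
Along the subsequence of proposition~\ref{conc}, for large $j$ there are points $p=p_j$ such that $|E\sd\Omega_p|\to0$ and, in the collar coordinates of $\Omega_p$,
\begin{equation}\label{bal}
\int_M(\one_E-\one_{\Omega_p})\,\eta\,\theta\,dV=0 .
\end{equation}
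\end{Lemme}
\begin{proof}
Work in the chart of proposition~\ref{conc}, with the orthonormalized coordinate frame. The integral in \eqref{bal} defines a continuous map $G_j:\overline B_{1/4}\to\R^n$ of the variable $p$. These maps converge uniformly to
\[
G(p)=\int_{\R^n}(\one_{B_1}-\one_{B_1+p})\,\eta(|x-p|-1)\frac{x-p}{|x-p|}\,dx=\int_{B_1}\frac{x-p}{|x-p|}\,dx .
\]
The second equality holds because the cutoff equals $1$ on $B_1\sd(B_1+p)$. Thus $-G$ is the gradient of the even, strictly convex function $p\mapsto\int_{B_1}|x-p|\,dx$, and so $\ip{G(p)}p<0$ for $p\neq0$. For large $j$ the field $G_j$ points inward on $\partial B_{1/4}$, and it has a zero $p_j$ by Brouwer's theorem. Since $G$ vanishes only at $0$, we have $p_j\to0$. Hence $|E\sd\Omega_{p_j}|\to0$.
\end{proof}

\subsection{Comparison with a pseudo-bubble}
\begin{Prop}\label{local}
Let $\Omega=\Omega_{p_j}$ be as in lemma~\ref{center}. For large $j$,
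\[
P(E)-P(\Omega)\geq C^{-1}|E\sd\Omega|^2 .
\]
\end{Prop}
\begin{proof}
Let $N$ be the outer unit normal of the level sets of $t$ in the collar. Then $\dv N=H(u+t)$, and $|N-\partial_t|=o(1)$ by \eqref{collar}. Put $X=\eta N$ and $\sigma=\one_E-\one_\Omega$, and define
\[
T=\int_{\partial^*E}\big(1-\ip X\nu\big),\qquad W=\int_Mt\,\sigma=\int_{E\sd\Omega}|t|,\qquad\cE=T+W .
\]
Both $T$ and $W$ are nonnegative, and $W\to0$. For a small Euclidean graph $t=w(\theta)$, they would be about $\frac12\int|\nabla w|^2$ and $\frac12\int w^2$. We shall show that, up to errors $o(\cE)$, the difference of perimeters is $T-(n-1)W$, while $T\geq nW$. We use (E3) in the form
\begin{equation}\label{div}
\int_{\partial^*E}\ip V\nu=\int_{\partial\Omega}\ip VN+\int_M\sigma\dv V .
\end{equation}

\medskip\noindent\textbf{Step 1: error terms.} We claim that
\begin{equation}\label{err}
|E\sd\Omega|\leq C\sqrt W,\qquad\int_{\partial^*E}t^2\leq C\cE,\qquad\int_{E\sd\Omega}t^2=o(\cE).
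\end{equation}
For $0<s<\frac12$, splitting $E\sd\Omega$ at $|t|=s$ gives $|E\sd\Omega|\leq Cs+W/s$. Optimizing in $s$ gives the first bound. For the second, apply \eqref{div} to $t^2X$, whose divergence is $O(|t|)$:
\[
\int_{\partial^*E}t^2\leq T+\int_{\partial^*E}\ip{t^2X}\nu\leq T+CW .
\]
For the third, let $\psi=t^2\sigma$. As $t=0$ on $\partial\Omega$, we have $\int|D\psi|+\int|\psi|\leq\int_{\partial^*E}t^2+CW\leq C\cE$. By H\"older's inequality and \eqref{sob},
\[
\int|\psi|\leq|E\sd\Omega|^{1/n}\|\psi\|_{n'}\leq C|E\sd\Omega|^{1/n}\cE=o(\cE).
\]
This proves \eqref{err}. Call a function on $M$ \emph{negligible} if its absolute value is at most $o(1)|t|+Ct^2$. By \eqref{err}, its integral against $\sigma$ is $o(\cE)$.

\medskip\noindent\textbf{Step 2: the difference of perimeters.} We have $\dv X=\eta H(u+t)+\eta'\,dt(N)$. By \eqref{H}, on all of $M$,
\[
\dv X=\lambda+\eta\ip a\theta-(n-1)t+\text{negligible}.
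\]
The first two terms integrate to zero against $\sigma$, by $|E|=|\Omega|$ and \eqref{bal}. So \eqref{div} for $X$ reads
\begin{equation}\label{diff}
P(E)-P(\Omega)=T-(n-1)W+o(\cE).
\end{equation}

\medskip\noindent\textbf{Step 3: a height function.} On $\Sp$ define $w(\theta)=\int\sigma(t,\theta)\eta(t)\,dt$. We claim that
\begin{equation}\label{height}
2W\leq\|\Pi w\|_2^2+o(\cE).
\end{equation}
Let $\tau(t)=\int_0^t\eta$. The function $t-\tau\eta/J$ is negligible, so
\[
W=\int_{\Sp}\int\sigma\tau\eta\,dt\,d\theta+o(\cE).
\]
Suppose the slice of $E$ over $\theta$ is $(-\frac12,s)$ for some $s\in[-\frac12,\frac12]$. Then $w(\theta)=\tau(s)$, and the inner integral is exactly $\frac12w(\theta)^2$.

Let $\Theta$ be the set of all other $\theta$. By (E4), over almost every $\theta\in\Theta$ there is a point of $\partial^*E$ with $\ip{\partial_t}\nu<0$. At such points $\ip X\nu\leq\frac12$, so they form a set of area at most $2T$. Projecting to the sphere gives $|\Theta|\leq CT$. By the Cauchy--Schwarz inequality and \eqref{err}, the contribution of $\Theta$ to the double integral is at most $C|\Theta|^{1/2}(\int_{E\sd\Omega}t^2)^{1/2}=o(\cE)$. Therefore $2W\leq\|w\|_2^2+o(\cE)$.

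It remains to estimate $w-\Pi w$. By $|E|=|\Omega|$ and \eqref{bal},
\[
\int_{\Sp}w=\int_M\sigma\Big(\frac\eta J-1\Big),\qquad\int_{\Sp}w\,\theta=\int_M\sigma\Big(\frac\eta J-\eta\Big)\theta .
\]
Both brackets are $o(1)+O(|t|)$. So both integrals are $o(1)|E\sd\Omega|+O(W)=o(\sqrt W)$. Thus $\|w-\Pi w\|_2^2=o(W)$, and \eqref{height} follows.

\medskip\noindent\textbf{Step 4: tilting the field.} We claim that
\begin{equation}\label{tilt}
\frac n2\|\Pi w\|_2^2\leq T+o(\cE).
\end{equation}
Solve $\Delta\phi=\Pi w$ on $\Sp$ with $\phi=\Pi\phi$. In this step $\nabla\phi$ and $|\nabla\phi|$ refer to the round metric. Since $|w|\leq1$ and $\|w\|_1\leq C|E\sd\Omega|$, we have $\|w\|_n\to0$. So (E5) gives
\begin{equation}\label{phi}
\|\nabla\phi\|_\infty=o(1),\qquad\|\nabla\phi\|_2^2\leq\frac1{2n}\|\Pi w\|_2^2 .
\end{equation}
In the collar coordinates define
\[
Y=\frac\eta J\,\nabla\phi,\qquad Z=\frac\eta J\,|\nabla\phi|^2\,\partial_t .
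\]
The field $Y$ is tangent to the level sets of $t$. Since $dV=J\,dt\,d\theta$, we have $\dv Y=\eta J^{-1}\Delta\phi$ and $\dv Z=\eta'J^{-1}|\nabla\phi|^2$, and the latter is negligible. Formula \eqref{div} holds for $Y$ and $Z$, by smooth approximation of $\phi$ in $W^{2,n}$. It gives
\begin{equation}\label{flux}
\int_{\partial^*E}\ip Y\nu=\|\Pi w\|_2^2,\qquad\int_{\partial^*E}\ip Z\nu=\|\nabla\phi\|_2^2+o(\cE).
\end{equation}

Put $e=t^2+1-\ip X\nu$ on $\partial^*E$, so that $\int_{\partial^*E}e\leq C\cE$ by \eqref{err}. For large $j$ we have pointwise
\[
|Y|^2\leq2\ip Z\nu+C\|\nabla\phi\|_\infty^2\,e .
\]
Indeed, where $e$ is below a small dimensional constant, we have $\eta=1$ and $|t|+|\nu-N|\leq3\sqrt e$. There, by \eqref{collar}, both $|Y|^2$ and $\ip Z\nu$ equal $(1+O(\sqrt e)+o(1))|\nabla\phi|^2$, so the first term suffices. Elsewhere the inequality follows from $|Y|^2+2|Z|\leq C\|\nabla\phi\|_\infty^2$. Integrating, and using \eqref{phi} and \eqref{flux}, we find
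\[
\int_{\partial^*E}|Y|^2\leq\frac1n\|\Pi w\|_2^2+o(\cE).
\]
Finally, $X\perp Y$ and $|X|\leq1$, so $\ip{X+nY}\nu\leq\sqrt{1+n^2|Y|^2}\leq1+\frac{n^2}2|Y|^2$. Integration over $\partial^*E$ yields
\[
n\|\Pi w\|_2^2\leq T+\frac{n^2}2\int_{\partial^*E}|Y|^2\leq T+\frac n2\|\Pi w\|_2^2+o(\cE),
\]
which is \eqref{tilt}.

\medskip\noindent\textbf{Conclusion.} By \eqref{height} and \eqref{tilt}, $nW\leq T+o(\cE)$. So for large $j$, \eqref{diff} gives
\[
P(E)-P(\Omega)=\frac{\cE+n(T-nW)}{n+1}+o(\cE)\geq\frac{\cE}{n+2}\geq\frac W{n+2}.
\]
The first bound in \eqref{err} completes the proof.
\end{proof}

\subsection{Proof of theorems \ref{main} and \ref{comp}}
\begin{proof}[Proof of theorem \ref{comp}]
Inequality \eqref{eq:comp} is scale invariant. If the theorem fails, there are $M_j\in\cM$ and sets $E_j$ of volumes $v_j\to0$ such that, after rescaling,
\[
P(E_j)<P(\Omega_p)+\tfrac1j|E_j\sd\Omega_p|^2\qquad\text{for every }p\in M_j .
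\]
Since $P(\Omega_p)=n\omega_n+o(1)$ and $|E_j\sd\Omega_p|\leq2\omega_n$, the sequence satisfies \eqref{seq}. At the points given by lemma~\ref{center}, the displayed inequality contradicts proposition~\ref{local} for large $j$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We return to the original metric. Each $\Omega_{p,v}$ is a $C^1$ limit of smooth domains of volume $v$, so $I_M(v)\leq f_M(p,v)$. With theorem~\ref{comp} this gives
\begin{equation}\label{inf}
I_M(v)=\inf_{p\in M}f_M(p,v).
\end{equation}
Hence $\Omega_{p,v}$ is a solution whenever $p$ minimizes $f_M(\cdot,v)$. Conversely, let $E$ be a solution and take $p$ as in \eqref{eq:comp}. Since $P(E)=I_M(v)\leq f_M(p,v)$, we must have $E=\Omega_{p,v}$ and $f_M(p,v)=I_M(v)$. Together with lemma~\ref{pb}(b), this proves (I) and (III).

If $(M,p_j)\to(M_\infty,p_\infty)$, lemma~\ref{pb}(b) and \eqref{inf} give
\[
f_{M_\infty}(p_\infty,v)=\lim_{j\to\infty}f_M(p_j,v)\geq I_M(v).
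\]
Now choose $p_j$ with $f_M(p_j,v)\to I_M(v)$. Every sequence of pointed manifolds in $\cM$ has a subsequence converging in $\cM$ \cite[Theorem 72]{Pet}. For its limit, equality holds above. This proves (II).
\end{proof}

\paragraph{Remark:} The competitors in \cite{Nar14} are described as integral currents. Allowing multiplicities changes nothing. In the rescaled metric, the sets $\{t<s\}$ with $0<s<\frac12$ take all volumes in $(\omega_n,2\omega_n]$. By the divergence theorem for $N$, enlarging $\Omega_p$ to such a set costs at most $n-1+o(1)$ in area per unit of volume, whereas $P(\Omega_p)/|\Omega_p|=n+o(1)$. So by \eqref{inf}, $I_M(v)/v$ is strictly decreasing on $(0,v^*)$ if $v^*$ is small enough. By the coarea formula, the boundary mass of a current of mass $v$ is at least $\sum_{k\geq1}I_M(v_k)$, where $v_k$ is the volume on which the multiplicity is at least $k$. Since $\sum v_k=v$, this exceeds $I_M(v)$ unless $v_1=v$.

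\paragraph{Remark:} Bounded geometry entered only through \eqref{flat} and the final compactness step. So the proof also covers $\alpha=0$, if limits are taken in $C^{m-1,\alpha'}$ with $\alpha'<1$ and are allowed to have $C^{m-1,1}$ metrics.

\section{Asymptotic expansion of the isoperimetric profile}\label{s4}
\begin{proof}[Proof of corollary \ref{exp}]
Rescale as before, letting $Sc$ refer to the original metric. In normal coordinates the original metric has bounded second derivatives, and its first derivatives vanish at the origin. So in lemma~\ref{pb} we have $\|h-\delta\|_{C^{1,1}}=O(\rho^2)$. Hence $\Phi(h,1)=O(\rho^2)$ and $\|u-1\|_{C^{2,\gamma}}=O(\rho^2)$.

The graphs of $1+s(u-1)$, $0\leq s\leq1$, therefore have mean curvature $n-1+O(\rho^2)$. By the first variation formula, $P(\cdot)-(n-1)|\cdot|$ changes by $O(\rho^4)$ between the geodesic ball $D=B(p,1)$ and $\Omega_p$. The classical expansions \cite{GV}
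\[
P(D)=n\omega_n\Big(1-\frac{Sc(p)}{6n}\rho^2+O(\rho^3)\Big),\qquad|D|=\omega_n\Big(1-\frac{Sc(p)}{6(n+2)}\rho^2+O(\rho^3)\Big)
\]
are uniform in $p$, because the curvature and its first derivative are bounded. Thus
\[
P(\Omega_p)=P(D)+(n-1)(\omega_n-|D|)+O(\rho^4)=n\omega_n\Big(1-\frac{Sc(p)}{2n(n+2)}\rho^2+O(\rho^3)\Big).
\]
Multiply by $\rho^{n-1}$, take the infimum over $p$, and apply \eqref{inf}.
\end{proof}

\end{document}
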